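\documentclass{amsart}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\renewcommand{\tilde}{\widetilde}
\newcommand{\grF}{\mathsf{F}}
\newcommand{\grV}{\mathsf{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\phib}{\overline{\varphi}}
\newcommand{\bigperp}{\mathop{\perp}\nolimits}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\title[Springer's theorem for tame forms]{A short proof of Springer's
  theorem for tame quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Elomary and Tignol described, over any Henselian field, the Witt
  group of the quadratic forms that are split by a tamely ramified
  extension. We give a short proof of their theorem. In residue
  characteristic~$2$, a tame extension has a base whose squares are
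  independent with respect to the valuation. Expanding an isotropic
  vector in this base produces at once a binary summand that is similar
  to a unimodular form. The rest follows from Hensel's lemma.
\end{abstract}

\maketitle

Springer \cite{S} showed that a Witt class over a complete discretely
valued field of residue characteristic other than~$2$ amounts to a pair
of Witt classes over the residue field. In residue characteristic~$2$
this description fails, but Elomary and Tignol \cite{ET} proved that it
survives for the \emph{tame} forms, those that become hyperbolic over a
tamely ramified extension.

The aim of this note is a short proof of their result, which reads as
follows. Let $F$ be a Henselian field with value group $\Gamma_F$ and
residue field $\Fb$, and let $I_{qt}(F)$ be the set of Witt classes of
tame forms. If $\charac\Fb=2$, residue forms yield a group isomorphism
\begin{equation}
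  \label{eq:main}
  \partial\colon I_{qt}(F)\stackrel{\sim}{\to}
  \bigoplus_{\Gamma_F/2\Gamma_F} I_q(\Fb).
\end{equation}
If $\charac\Fb\neq2$, the same holds when the right side is replaced by
the group of families of Witt classes over $\Fb$ whose dimensions have
an even sum. (The arXiv version of \cite{ET} states \eqref{eq:main}
without this adjustment; the example at the end shows that it is
needed.) In all cases, $\partial$ factors through a canonical
isomorphism
\begin{equation}
  \label{eq:can}
  I_{qt}(F)\stackrel{\sim}{\to} I_q\bigl(\gr(F)\bigr)
\end{equation}
onto the Witt group of the associated graded ring, and an
even-dimensional form is tame exactly when it has a compatible tame norm.

Tietze \cite{Tietze} had obtained an isomorphism like \eqref{eq:main},
using generators and relations, for a subgroup defined by explicit binary
generators. The main difficulty in \cite{ET} is to show that every tame
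form is a sum of such binary forms. This is done in \cite[\S3]{ET} by
passing to a Galois closure and a Sylow $2$-subgroup, and by following an
auxiliary inequality through an odd-degree extension and then through a
tower of quadratic extensions. The argument uses Springer's odd-degree
theorem and the structure of forms that become isotropic over a quadratic
extension. Verstraete \cite{V} has since extended the graded method of
\cite{ET} to wild forms, and the account in \cite[\S4]{D} combines
\cite{ET} with \cite{Tietze}.

We replace that whole argument by one comparison of values
(Proposition~\ref{prop:key}), which applies directly to every tame
extension. It is a valued version of the well-known fact that anisotropic
totally singular forms stay anisotropic over separable extensions
\cite[Lemma~2.1]{To}. For discrete valuations, a related anisotropy
criterion in terms of residue forms is given in \cite[\S4]{BDD}. We also
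construct the inverse of $\partial$ rather than $\partial$ itself, by the
classical lifting of forms over a Henselian ring (see \cite{Baeza}), so
that \eqref{eq:main} requires no norms and no graded forms.

The lifting map is set up in \S\ref{sec:lift}, and its image is found in
\S\ref{sec:tame}; this completes the proof of \eqref{eq:main}, see
Theorem~\ref{thm:main}. In \S\ref{sec:graded} we deduce \eqref{eq:can}
and the characterization by norms. The notions and the two decomposition
arguments of that section come from \cite{RTW} and \cite{ET}, but all
proofs are included.

Throughout, $v$ is the Henselian valuation of $F$ and $\OO$ is its
valuation ring. We use Hensel's lemma in this form: a simple root in
$\Fb$ of the reduction of a polynomial in $\OO[T]$, monic or not, lifts
to a root in $\OO$ \cite[Theorem~4.1.3]{EP}. A finite extension $L/F$ is
Henselian for the unique extension of $v$. It is \emph{tame} if $\Lb/\Fb$
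is separable, the index $(\Gamma_L:\Gamma_F)$ is invertible in $\Fb$, and
$[L:F]=[\Lb:\Fb]\,(\Gamma_L:\Gamma_F)$. It is \emph{inertial} if moreover
$\Gamma_L=\Gamma_F$. Both properties are transitive in towers. Infinite
tame extensions are unions of finite ones, so we need not consider them.

The polar form of a quadratic form $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$, and
$q$ is \emph{nonsingular} if $b$ is nondegenerate. For a field $K$, we
write $W_q(K)$ for the Witt group of nonsingular forms and $I_q(K)$ for
the subgroup of even-dimensional classes; they coincide if $\charac K=2$.
From quadratic form theory we use Witt decomposition and cancellation,
and the splitting of a nonsingular form into lines (if $\charac K\neq2$)
or planes (if $\charac K=2$); see \cite[\S\S7, 8]{EKM}. We set
\[
N_u=X^2+XY+uY^2.
\]
This form has Gram determinant $4u-1$, and $N_0$ is the hyperbolic plane.

\section{Lifting of residue forms}
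\label{sec:lift}

A quadratic form $\varphi$ on a free $\OO$-module $M$ of finite rank is
\emph{unimodular} if its reduction $\phib$ is nonsingular. We also write
$\varphi$ for its extension to $M\otimes F$. Every nonsingular form over
$\Fb$ is the reduction of a unimodular form, obtained by lifting the
coefficients.

\begin{lem}
  \label{lem:lift}
  If $\varphi$ is unimodular and $\phib$ is hyperbolic, then $\varphi$ is
  hyperbolic over~$F$.
\end{lem}

\begin{proof}
  Suppose $M\neq0$, and lift a hyperbolic pair of $\phib$ to $x$,
  $y\in M$. The polynomial
  $\varphi(x+yT)=\varphi(x)+b(x,y)T+\varphi(y)T^2$ reduces to $T$, so it
  has a root in $\OO$. The Gram determinant of $x$, $y$ is a unit. Hence
  $P=x\OO+y\OO$ is free of rank~$2$, it is hyperbolic over $F$, and
  $M=P\perp P^\perp$. The module $P^\perp$ is free since $\OO$ is local,
  and its reduction is hyperbolic by Witt cancellation. We conclude by
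  induction on the rank.
\end{proof}

Fix a set $\Pi\subseteq F^\times$ whose values represent each coset of
$2\Gamma_F$ in $\Gamma_F$ exactly once.

\begin{prop}
  \label{prop:lift}
  There is an injective group homomorphism
  \[
  \ell\colon\bigoplus_{\pi\in\Pi}W_q(\Fb)\to W_q(F),\qquad
  (\phib_\pi)_\pi\mapsto\bigperp_\pi\pi\varphi_\pi,
  \]
  where the $\varphi_\pi$ are unimodular. Its image contains the class of
  $a\varphi$ for every $a\in F^\times$ and every unimodular $\varphi$.
\end{prop}

\begin{proof}
  If two unimodular forms $\varphi$, $\varphi'$ have Witt-equivalent
  reductions, then $\varphi\perp-\varphi'$ is hyperbolic over $F$ by
  Lemma~\ref{lem:lift}. So $\ell$ is well defined, and it is clearly
  additive.

  Represent a nonzero element of the direct sum by anisotropic forms
  $\phib_\pi$. A nonzero vector in the $F$-space of $\varphi_\pi$ can be
  written as $xc$ with $c\in F^\times$ and $x$ integral with nonzero
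  reduction. Then $\varphi_\pi(x)$ is a unit, so $\pi\varphi_\pi(xc)$ has
  value $v(\pi)+2v(c)$. These values lie in different cosets of
  $2\Gamma_F$ for different $\pi$, so no cancellation can occur in a sum.
  Thus $\bigperp_\pi\pi\varphi_\pi$ is anisotropic of positive dimension,
  and $\ell$ is injective.

  Finally, each $a\in F^\times$ can be written as $\pi wc^2$ with
  $\pi\in\Pi$, $w\in\OO^\times$ and $c\in F^\times$. Then
  $a\varphi\simeq\pi(w\varphi)$, and $w\varphi$ is unimodular.
\end{proof}

\section{Quadratic forms split by tame extensions}
\label{sec:tame}

\emph{In this section we assume $\charac\Fb=2$, except in
Theorem~\ref{thm:main}.} In particular, $N_u$ is unimodular for every
$u\in\OO$.

\begin{lem}
  \label{lem:squares}
  Every tame extension $L/F$ has a base $\lambda_1,\ldots,\lambda_n$ such
  that
  \[
  v\Bigl(\sum_i a_i\lambda_i^2\Bigr)=\min_i v(a_i\lambda_i^2)
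  \qquad\text{for all $a_1,\ldots,a_n\in F$.}
  \]
\end{lem}

\begin{proof}
  Choose units $w_r\in L$ whose residues form a base of $\Lb/\Fb$, and
  elements $t_s\in L^\times$ whose values form a system of
  representatives of $\Gamma_L/\Gamma_F$. For any such choice,
  \[
  v\Bigl(\sum_{r,s}a_{rs}w_rt_s\Bigr)=\min_{r,s}v(a_{rs}w_rt_s)
  \qquad\text{for $a_{rs}\in F$:}
  \]
  the terms with a fixed $s$ do not cancel because the $\overline{w}_r$
  are independent, and different $s$ give values in different cosets of
  $\Gamma_F$. The $[L:F]$ products $w_rt_s$ therefore form a base of $L$.

  It remains to see that the squares $w_r^2$, $t_s^2$ are another such
  choice. Doubling permutes $\Gamma_L/\Gamma_F$, since this group has odd
  order. The $\overline{w}_r^{\,2}$ span the subfield $\Fb\,\Lb^2$ over
  $\Fb$. This subfield is $\Lb$, since $\Lb$ is both separable and purely
  inseparable over it.
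\end{proof}

\begin{prop}
  \label{prop:key}
  If a nonsingular form $q$ over $F$ becomes isotropic over a tame
  extension $L$, then $q$ has an orthogonal summand $aN_u$ with
  $a\in F^\times$ and $u\in\OO$.
\end{prop}

\begin{proof}
  If $q$ is isotropic, it has the summand $N_0$. Suppose $q$ is
  anisotropic. Write a nonzero isotropic vector of $q_L$ as
  $\sum_i x_i\otimes\lambda_i$, with $(\lambda_i)$ as in
  Lemma~\ref{lem:squares}. Then
  \[
  \sum_i q(x_i)\lambda_i^2=-\sum_{i<j}b(x_i,x_j)\lambda_i\lambda_j.
  \]
  The left side has value
  $\mu=\min_i v\bigl(q(x_i)\lambda_i^2\bigr)<\infty$. Hence some term
  $b(x_i,x_j)\lambda_i\lambda_j$ on the right has value at most $\mu$.
  For these indices, the element
  \[
  u=\frac{q(x_i)\,q(x_j)}{b(x_i,x_j)^2}
  =\frac{q(x_i)\lambda_i^2\cdot q(x_j)\lambda_j^2}
  {\bigl(b(x_i,x_j)\lambda_i\lambda_j\bigr)^2}
  \]
  of $F$ has value at least $2\mu-2\mu=0$. Let $a=q(x_i)\neq0$ and
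  $y=x_j\,a\,b(x_i,x_j)^{-1}$. Then $q(x_iX+yY)=a(X^2+XY+uY^2)$. As $N_u$
  is nonsingular, $x_i$ and $y$ span a plane that is an orthogonal
  summand.
\end{proof}

\begin{thm}
  \label{thm:planes}
  A nonsingular form $q$ over $F$ is tame if and only if
  \[
  q\simeq a_1N_{u_1}\perp\ldots\perp a_mN_{u_m}
  \qquad\text{for some $a_i\in F^\times$ and $u_i\in\OO$.}
  \]
  In that case, $q$ becomes hyperbolic over an inertial extension.
\end{thm}

\begin{proof}
  Let $u\in\OO$, let $\theta$ be a root of $T^2+T+u$, and let $L/F$ be
  finite. The reduction of this polynomial is separable. Either it has a
  root in $\Lb$, and then $\theta\in L$ by Hensel's lemma, or it is
  irreducible over $\Lb$. In both cases $L(\theta)/L$ is inertial, and
  $N_u$ is hyperbolic over $L(\theta)$. Adjoining such roots one after
  another, we split any sum of forms $a_iN_{u_i}$ by an inertial
  extension.

  Conversely, suppose $\dim q>0$ and $q$ is hyperbolic over a tame
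  extension $L$. By Proposition~\ref{prop:key}, $q\simeq aN_u\perp q'$
  with $u\in\OO$. Both $q$ and $aN_u$ are hyperbolic over the tame
  extension $L(\theta)$ of $F$, hence so is $q'$. Apply induction
  to~$q'$.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $F$ be a Henselian field of arbitrary residue characteristic.
  \begin{enumerate}
  \item[(i)] If $\charac\Fb=2$, then $\ell$ is an isomorphism from
    $\bigoplus_\Pi I_q(\Fb)$ onto $I_{qt}(F)$.
  \item[(ii)] If $\charac\Fb\neq2$, then $\ell$ is an isomorphism from
    $\bigoplus_\Pi W_q(\Fb)$ onto $W_q(F)$. We have $I_{qt}(F)=I_q(F)$,
    and this subgroup corresponds to the families of even total
    dimension.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:lift}, only the images have to be determined.

  (i) A nonsingular form over $\Fb$ is a sum of planes
  $\overline{w}N_{\overline{u}}$ with $w\in\OO^\times$ and $u\in\OO$.
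  Together with the last assertion of Proposition~\ref{prop:lift}, this
  shows that the image of $\ell$ consists of the classes of sums of forms
  $aN_u$ with $a\in F^\times$ and $u\in\OO$. By Theorem~\ref{thm:planes},
  it is $I_{qt}(F)$.

  (ii) Here $\langle1\rangle$ is unimodular, and every nonsingular form
  is a sum of forms $a\langle1\rangle$. So $\ell$ is onto, and it
  preserves the parity of the total dimension. An even-dimensional form
  is split by successively adjoining square roots. Each proper step
  $L(\sqrt a)/L$ is tame. Indeed, if $v(a)\notin2\Gamma_L$ it has
  ramification index~$2$; otherwise we may take $a$ to be a unit, whose
  residue is not a square by Hensel's lemma.
\end{proof}

The isomorphism \eqref{eq:main} is $\partial=\ell^{-1}$. It carries the
class of $\bigperp_\pi\pi\varphi_\pi$ to the family of residue forms
$(\phib_\pi)_\pi$.

\section{Graded forms and tame norms}
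\label{sec:graded}

The residue characteristic is now arbitrary. Let $\Gamma$ be a divisible
totally ordered abelian group containing $\Gamma_F$, and let
$\grF=\gr(F)=\bigoplus_{\gamma\in\Gamma}F^{\geq\gamma}/F^{>\gamma}$. We
write $\tilde a$ for the image of $a\in F^\times$ in degree $v(a)$. Thus
$\grF_0=\Fb$, and nonzero homogeneous elements are invertible.

A \emph{graded quadratic space} is a finitely generated $\Gamma$-graded
$\grF$-module $\grV$ with a quadratic form $\psi$ whose polar form $b$ is
nondegenerate, such that $\psi(\grV_\gamma)\subseteq\grF_{2\gamma}$ and
$b(\grV_\gamma,\grV_\delta)\subseteq\grF_{\gamma+\delta}$. It is
\emph{hyperbolic} if $\grV$ is the direct sum of two graded submodules on
which $\psi$ vanishes; its rank is then even. Graded isometry classes
modulo hyperbolic spaces form $W_q(\grF)$, and the classes of even rank
form $I_q(\grF)$. For $a\in F^\times$ and a nonsingular form $\phib$ on
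an $\Fb$-space $U$, we let $\tilde a\phib$ denote the extension of
$\phib$ to $U\otimes_{\Fb}\grF$ multiplied by $\tilde a$, with $U$ placed
in degree $\frac12v(a)$.

\begin{prop}
  \label{prop:graded}
  The map $g\colon\bigoplus_\Pi W_q(\Fb)\to W_q(\grF)$ given by
  $(\phib_\pi)_\pi\mapsto\bigperp_\pi\tilde\pi\phib_\pi$ is an
  isomorphism. The composite $\kappa=\ell\circ g^{-1}$ does not depend on
  $\Pi$, and it restricts to an isomorphism from $I_q(\grF)$ onto
  $I_{qt}(F)$.
\end{prop}

\begin{proof}
  Let $(\grV,\psi)$ be a graded quadratic space. For a coset
  $\Lambda\in\Gamma/\Gamma_F$, put
  $\grV_\Lambda=\bigoplus_{\gamma\in\Lambda}\grV_\gamma$; this is
  $\grV_\gamma\otimes_{\Fb}\grF$ for any $\gamma\in\Lambda$. For reasons
  of degree, $\grV_\Lambda$ is orthogonal to $\grV_{\Lambda'}$ unless
  $\Lambda'=-\Lambda$. If $\Lambda\neq-\Lambda$, then $\psi$ vanishes on
  $\grV_{\Lambda}$ and on $\grV_{-\Lambda}$, so their sum is a hyperbolic
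  orthogonal summand. The remaining cosets are the
  $\frac12v(\pi)+\Gamma_F$, one for each $\pi\in\Pi$. The corresponding
  summand is $\tilde\pi\psi_\pi$, where $\psi_\pi$ is the nonsingular
  $\Fb$-form $\tilde\pi^{-1}\psi$ on $\grV_{v(\pi)/2}$. The assignment
  $\psi\mapsto(\psi_\pi)_\pi$ preserves sums and hyperbolicity, so it
  induces an inverse of $g$.

  If $a=\pi wc^2$ with $w\in\OO^\times$, and $\varphi$ is unimodular,
  then multiplication by $\tilde c$ is a graded isometry
  $\tilde a\phib\simeq\tilde\pi(\overline{w}\,\phib)$, while
  $a\varphi\simeq\pi(w\varphi)$. Therefore
  \begin{equation}
    \label{eq:kappa}
    \kappa(\tilde a\phib)=a\varphi\quad\text{in $W_q(F)$.}
  \end{equation}
  This formula determines $\kappa$ without reference to $\Pi$. The last
  assertion follows from Theorem~\ref{thm:main}, since $g$ preserves the
  parity of the total dimension.
\end{proof}

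We now identify $\kappa^{-1}$ with the map defined by norms in \cite{ET}.
Let $q$ be a quadratic form on $V$. A \emph{value function} is a map
$\alpha\colon V\to\Gamma\cup\{\infty\}$, infinite only at $0$, with
$\alpha(xc)=\alpha(x)+v(c)$ and
$\alpha(x+y)\geq\min\bigl(\alpha(x),\alpha(y)\bigr)$. It defines a graded
$\grF$-module $\gr_\alpha(V)=\bigoplus_\gamma V^{\geq\gamma}/V^{>\gamma}$,
in which a nonzero $x\in V$ has an image $\tilde x$ of degree
$\alpha(x)$. Suppose that
\[
v\bigl(q(x)\bigr)\geq2\alpha(x)\quad\text{and}\quad
v\bigl(b(x,y)\bigr)\geq\alpha(x)+\alpha(y)\qquad\text{for $x$, $y\in V$.}
\]
Then $q$ induces a form $\tilde q_\alpha$ on $\gr_\alpha(V)$ with polar
form $\tilde b$: the elements $\tilde q_\alpha(\tilde x)$ and
$\tilde b(\tilde x,\tilde y)$ are the classes of $q(x)$ and $b(x,y)$ in
degrees $2\alpha(x)$ and $\alpha(x)+\alpha(y)$. We call $\alpha$ a
\emph{tame norm} compatible with $q$ if in addition $\tilde b$ is
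nondegenerate. Since the radical of $\tilde b$ is graded, this means:
\begin{equation}
  \label{eq:nondeg}
  \text{for each $x\neq0$ there is $y\neq0$ with
    $v\bigl(b(x,y)\bigr)=\alpha(x)+\alpha(y)$.}
\end{equation}
The definition in \cite{ET} also requires a base $(e_i)$ that
\emph{splits} $\alpha$, in the sense that
$\alpha(\sum e_ic_i)=\min\alpha(e_ic_i)$. The next lemma shows that this
is automatic.

\begin{lem}
  \label{lem:norm}
  Let $\alpha$ be a tame norm compatible with $q$. Then $\alpha$ is split
  by some base, and $\kappa$ carries the class of $\tilde q_\alpha$ to
  the class of $q$.
\end{lem}

\begin{proof}
  We argue by induction on $\dim V$. Take $x\neq0$ and put $a=q(x)$. We
  first find a line or plane $P\ni x$ on which $\alpha$ is a tame norm
  and for which the lemma holds.

  If $v(2a)=2\alpha(x)$, then $v(2)=0$ and $v(a)=2\alpha(x)$. On $P=xF$
  the two forms are $a\langle1\rangle$ and $\tilde a\langle1\rangle$, and
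  \eqref{eq:kappa} applies.

  Otherwise $\tilde b(\tilde x,\tilde x)=0$. By \eqref{eq:nondeg} there
  is $y$ with $b(x,y)=1$ and $\alpha(y)=-\alpha(x)$; let $P=xF+yF$. The
  Gram determinant of $\tilde x$, $\tilde y$ is $-1$. So these vectors
  are $\grF$-independent, which means that $x$, $y$ is a base splitting
  $\alpha|_P$, and $\tilde b$ is nondegenerate on $\gr_\alpha(P)$. Put
  $u=aq(y)$. Then $v(u)\geq0$ and $v(4u)>0$, so $N_u$ is unimodular. When
  $a\neq0$, the base $x$, $ya$ gives $q|_P\simeq aN_u$. There are two
  possibilities.
  \begin{itemize}
  \item If $v(a)=2\alpha(x)$, the same base identifies the form on
    $\gr_\alpha(P)$ with $\tilde aN_{\overline{u}}$, and
    \eqref{eq:kappa} applies.
  \item If $v(a)>2\alpha(x)$, both forms are hyperbolic. For the graded
    form, $\tilde x$ and $\tilde y-\tilde x\,\tilde q_\alpha(\tilde y)$
    are a homogeneous hyperbolic pair. For $q|_P$ the claim is clear if
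    $a=0$; otherwise it follows from Lemma~\ref{lem:lift}, as
    $\overline{u}=0$.
  \end{itemize}

  Since \eqref{eq:nondeg} holds in $P$, we have $V=P\perp P^\perp$. Let
  $z=z_1+z_2$ with $z_1\in P$ and $z_2\in P^\perp$. If $z_1\neq0$, then
  \eqref{eq:nondeg} provides a nonzero $z'\in P$ with
  \[
  \alpha(z_1)+\alpha(z')=v\bigl(b(z_1,z')\bigr)=v\bigl(b(z,z')\bigr)
  \geq\alpha(z)+\alpha(z').
  \]
  So $\alpha(z_1)\geq\alpha(z)$ in every case, and it follows that
  $\alpha(z)=\min\bigl(\alpha(z_1),\alpha(z_2)\bigr)$. Hence
  $\gr_\alpha(V)=\gr_\alpha(P)\perp\gr_\alpha(P^\perp)$. Thus $\alpha$ is
  a tame norm on $P^\perp$, to which the induction hypothesis applies.
\end{proof}

\begin{thm}
  \label{thm:canonical}
  Let $F$ be a Henselian field of arbitrary residue characteristic. An
  even-dimensional nonsingular form $q$ over $F$ is tame if and only if
  it has a compatible tame norm $\alpha$. The class of $\tilde q_\alpha$
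  is independent of $\alpha$, and $q\mapsto\tilde q_\alpha$ defines an
  isomorphism $I_{qt}(F)\stackrel{\sim}{\to}I_q\bigl(\gr(F)\bigr)$ whose
  composite with $g^{-1}$ is~$\partial$.
\end{thm}

\begin{proof}
  A tame form is an orthogonal sum of forms $a\varphi$ with $\varphi$
  unimodular, by Theorem~\ref{thm:planes} or by diagonalization. If
  $(e_i)$ is a base of the $\OO$-module of $\varphi$, then
  $\alpha(\sum e_ic_i)=\frac12v(a)+\min v(c_i)$ is a tame norm for
  $a\varphi$, with graded form $\tilde a\phib$. The minimum of these
  norms is a tame norm on the orthogonal sum.

  Conversely, if $q$ has a tame norm $\alpha$, then $\tilde q_\alpha$ has
  rank $\dim q$, and Lemma~\ref{lem:norm} puts the class of $q$ in
  $\kappa\bigl(I_q(\grF)\bigr)=I_{qt}(F)$. The same lemma shows that
  $q\mapsto\tilde q_\alpha$ is the isomorphism $\kappa^{-1}$ of
  Proposition~\ref{prop:graded}. Finally,
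  $g^{-1}\circ\kappa^{-1}=\ell^{-1}=\partial$.
\end{proof}

We end with the example announced in the introduction. Over
$F=\mathbb{C}((t))$, the form $\langle1,-t\rangle$ is anisotropic and is
split by the tame extension $F(\sqrt t)$, whereas $I_q(\mathbb{C})=0$. So
\eqref{eq:main} cannot be taken literally when $\charac\Fb\neq2$.

It does hold literally in every residue characteristic if the left side
is taken to be the group of classes split by an \emph{inertial}
extension. For $\charac\Fb=2$ this is contained in
Theorems~\ref{thm:planes} and~\ref{thm:main}. Suppose $\charac\Fb\neq2$.
An even-dimensional form over $\Fb$ lifts to a diagonal form with unit
entries, which is split by adjoining square roots of units, hence by an
inertial extension. Conversely, if $\bigperp_\pi\pi\varphi_\pi$ is split
by an inertial extension $L$, then Proposition~\ref{prop:lift} applies
over $L$ with the same set $\Pi$. It shows that each $\phib_\pi$ is
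hyperbolic over $\Lb$, and therefore has even dimension.

\end{document}
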